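\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,combelow}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\slz}{SL_2(\BZ)}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\square}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tga}{\widetilde{\gamma}}
\DeclareMathOperator{\res}{Res}

\title{Torus knot superpolynomials and Cherednik's duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Gorsky and Negu\cb{t} for the DAHA superpolynomial of a torus knot as a sum over standard Young tableaux. The proof takes place in a fixed number of variables. Cherednik's duality turns the superpolynomial into the value at one point of an iterated difference operator, and each iteration adds a box to a Young diagram. We use neither Macdonald polynomials, nor the elliptic Hall and shuffle algebras, nor Hilbert schemes. We also determine the normalization, and correct an exponent in the original statement.
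\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ch}, following the work of Aganagic and Shakirov \cite{AS}, Cherednik attached to the $(n,m)$ torus knot an invariant $\CP^N_{n,m}(q,t)$ coming from the double affine Hecke algebra (DAHA) in $N$ variables. One transforms $Y_1+\ldots+Y_N$ by an element of $\slz$, applies the result to the polynomial $1$, and evaluates at $(1,t,\ldots,t^{N-1})$. As a function of $u=t^N$, this invariant is called the \textbf{superpolynomial}. In \cite[Theorem 1.1]{GN}, Gorsky and Negu\cb{t} wrote it as a sum over standard Young tableaux.

Their proof passes to the limit $N\to\infty$, where the spherical DAHA becomes the elliptic Hall algebra \cite{SV1}. It then uses the action of this algebra on the $K$-theory of Hilbert schemes \cite{FT,SV2}, the identification of fixed points with Macdonald polynomials, Macdonald's norm and evaluation formulas, and Negu\cb{t}'s description of the generators by flag Hilbert schemes \cite{Neg}.

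Parts of this argument have since been treated in other ways. Tableau sums are derived from Negu\cb{t}'s constant term formula in \cite{BGLX}, and from the Pieri rules in \cite{GHXZ}. Mellit \cite{Mel} realized the relevant operators in the double Dyck path algebra, whose action on fixed points is computed in \cite{CGM}; see \cite{DIIP} for recent explicit formulas in that algebra. All of these work with infinitely many variables, so they reach Cherednik's invariant only after a comparison with the stable limit of the DAHA. Here we compute the invariant for each $N$ directly from its definition.

To state the result, we give the box $\sq=(r,c)$ in row $r$ and column $c$ the weight $\chi(\sq)=q^{c-1}t^{1-r}$. Its arm and leg in a Young diagram $\mu$ are $a(\sq)=\mu_r-c$ and $l(\sq)=\mu'_c-r$. As in \cite[Section 4.4]{GN}, the labels $1,\ldots,n$ of a standard Young tableau (SYT) \emph{decrease} along rows and columns. We write $\chi_i$ for the weight of the box labeled $i$, so that $\chi_n=1$. Put:
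$$
S_{m/n}(i)=\left\lfloor \frac{im}n\right\rfloor-\left\lfloor \frac{(i-1)m}n\right\rfloor,\qquad\qquad
\tga=\frac{(t-1)(q-1)}{q-t},
$$
$$
\tg_\mu=\prod_{\sq\in\mu}\left(1-q^{a(\sq)}t^{l(\sq)+1}\right)\left(1-q^{-a(\sq)-1}t^{-l(\sq)}\right).
$$
The sum of Gorsky and Negu\cb{t} is:
\begin{equation}
\label{eqn:sum}
\Sigma_{n,m}=\sum_{\mu\vdash n}\frac{\tga^n}{\tg_\mu}\sum^{\text{SYT}}_{\text{of shape }\mu}
\frac{\prod_{i=1}^n\chi_i^{S_{m/n}(i)}(1-u\chi_i)(q\chi_i-t)}{\prod_{i=1}^{n-1}\left(1-\frac{q\chi_{i+1}}{t\chi_i}\right)}
\prod_{i<j}\frac{(\chi_j-q\chi_i)(t\chi_j-\chi_i)}{(\chi_j-\chi_i)(t\chi_j-q\chi_i)}.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $n\geq 1$ and $m$ be coprime integers. For every $N\geq 1$ and $u=t^N$, we have:
\begin{equation}
\label{eqn:main}
\CP^N_{n,m}(q,t)=\frac{u^m\,t^{1-m-n}}{t-1}\cdot\Sigma_{n,m-n}.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:shift}
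In the arXiv version of \cite{GN}, the theorem is printed as $\CP_{n,m}=\Sigma_{n,m}$. Formula \eqref{eqn:main} differs from this in two ways. The scalar in front is a normalization. The shift of $m$, which replaces each exponent $S_{m/n}(i)$ by $S_{m/n}(i)-1$, is a necessary correction: the $(2,1)$ torus knot is the unknot, whereas $\Sigma_{2,1}$ is the invariant of the trefoil (see Subsection \ref{sub:two}). The missing factors $\chi_i^{-1}$ are present in the contour integral of \cite[Section 4.6]{GN}, through the measures $dz_i/z_i$. Since $m$ may have either sign, Theorem \ref{thm:main} accounts for all the superpolynomials and all the sums that occur in the original statement.
\end{remark}

The proof has three steps. We write the transformed DAHA element as a word in two letters. We then apply Cherednik's duality, after which one letter acts as multiplication by a variable and the other as a first order difference operator $D$. Finally, we evaluate: the operator $D$ relates the value of a function at a Young diagram to its values at the diagrams with one more box. Apart from the definition of $\CP^N_{n,m}$, the only results we quote are the PBW theorem and the existence of the duality anti-involution.

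Each step has a precedent. The word in Lemma \ref{lem:word} is the one that Galashin and Lam \cite{GL} attach to a line segment; their paper is the closest to ours, and related words appear in \cite{Mel,ChInst}. The proof of that lemma is the classical recursion for Christoffel words \cite{BLRS}. Lemma \ref{lem:lax} is a variant of the formula of Nazarov and Sklyanin \cite[Proposition 2.4]{NS} that produces the Ruijsenaars Lax matrix, see also \cite{Cha}. Combining duality with the values of a difference operator at Young diagrams is the idea behind the proofs of the Pieri rules by Koornwinder (see \cite[VI.6]{Mac}) and Cherednik \cite{ChEval}, and Lemma \ref{lem:hook} is the usual cancellation in Pieri coefficients. Our contribution is the observation that these ingredients are enough to prove the theorem. We give full proofs of all the lemmas.

The paper is organized as follows. In Section \ref{sec:daha}, we define the superpolynomial and express it through the operator $D$. In Section \ref{sec:young}, we compute $D$ at Young diagrams and prove Theorem \ref{thm:main}. In Section \ref{sec:ex}, we work out the case $n=2$ and note an extension to other exponents.

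\section{DAHA and superpolynomials}
\label{sec:daha}

\subsection{Double affine Hecke algebras}

We work over $\BK=\mathbb{C}(q,t^{1/2})$, fix $N\geq1$ and set $u=t^N$. Our conventions are those of \cite[Sections 2.3--2.5]{GN} and \cite[Section 2]{SV1}.

The algebra $\h_N$ has invertible generators $T_1,\ldots,T_{N-1}$, $X_1,\ldots,X_N$ and $Y_1,\ldots,Y_N$. The $T_i$ satisfy the braid relations, the $X_j$ commute with each other, as do the $Y_j$, and $T_i$ commutes with $X_j$ and $Y_j$ for $j\neq i,i+1$. The remaining relations are:
$$
(T_i-t^{1/2})(T_i+t^{-1/2})=0,\qquad T_iX_iT_i=X_{i+1},\qquad T_i^{-1}Y_iT_i^{-1}=Y_{i+1},
$$
$$
Y_1X_1\cdots X_N=qX_1\cdots X_NY_1,\qquad X_1^{-1}Y_2=Y_2X_1^{-1}T_1^{-2}.
$$
This algebra acts on $\BK[x_1^{\pm1},\ldots,x_N^{\pm1}]$. The element $X_i$ multiplies by $x_i$, and:
\begin{equation}
\label{eqn:rep}
t^{-1/2}T_i=1+\frac{x_i-x_{i+1}/t}{x_i-x_{i+1}}(s_i-1),\qquad Y_1=t^{\frac{N-1}2}T_1\cdots T_{N-1}\pi,
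\end{equation}
where $s_i$ exchanges $x_i$ with $x_{i+1}$, and $\pi f=f(qx_N,x_1,\ldots,x_{N-1})$.

There are automorphisms $\tau_\pm$ of $\h_N$ which fix all the $T_i$ and satisfy:
$$
\tau_+:(X_1,Y_1)\mapsto(X_1,Y_1X_1),\qquad\qquad \tau_-:(X_1,Y_1)\mapsto(X_1Y_1,Y_1).
$$
Let $e$ be the symmetrizing idempotent of the subalgebra generated by the $T_i$, so that $T_ie=eT_i=t^{1/2}e$. The automorphisms $\tau_+$ and $\tau_-$ generate an action of $\slz$ on $e\h_Ne$, in which they correspond to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For a Laurent polynomial $f$ and $H\in\h_N$, put:
$$
\e(f)=f(1,t,\ldots,t^{N-1}),\qquad\qquad \{H\}=\e(H\cdot1).
$$

\begin{definition}[\cite{Ch}, normalized as in {\cite[Section 2.5]{GN}}]
Let $\gamma\in\slz$ be any matrix with second column $(n,m)$. Then:
$$
\CP^N_{n,m}(q,t)=\big\{\gamma\big(e(Y_1+\ldots+Y_N)e\big)\big\}.
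$$
\end{definition}

The choice of $\gamma$ does not matter, because $\tau_-$ fixes the $Y_i$. Neither does the order of the arguments in $\e$, because the polynomial being evaluated is symmetric.

\subsection{Duality}

We quote two basic facts (\cite{ChBook}, see also \cite[Sections 1.5--1.6]{Ch}):
\begin{itemize}
\item the elements $X^aT_wY^b$, for $a,b\in\BZ^N$ and $w$ a permutation, span $\h_N$;
\item there is an anti-involution of $\h_N$ which fixes each $T_i$ and exchanges $X_i$ with $Y_i^{-1}$.
\end{itemize}
The defining relations are homogeneous in the $X_i$ and in the $Y_i$. We may therefore rescale the anti-involution to:
$$
\phi(T_i)=T_i,\qquad \phi(X_i)=t^{N-1}Y_i^{-1},\qquad \phi(Y_i)=t^{N-1}X_i^{-1}.
$$

\begin{lemma}[\cite{ChEval}]
\label{lem:dual}
For all $H\in\h_N$, we have $\{T_iH\}=\{HT_i\}=t^{1/2}\{H\}$ and $\{\phi(H)\}=\{H\}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:rep}, we have $T_i\cdot1=t^{1/2}$ and $\e(T_if)=t^{1/2}\e(f)$, which gives the first claim. Moreover, $Y_i\cdot1=t^{N-i}$. Hence $\{X^aT_wY^b\}$ is computed by the substitution $X_i\mapsto t^{i-1}$, $T_i\mapsto t^{1/2}$, $Y_i\mapsto t^{N-i}$. The element $\phi(X^aT_wY^b)$ is again written in the order $X,T,Y$, and the substitution takes the same value on each generator as on its image under $\phi$.
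\end{proof}

\subsection{The $\slz$ action on words}

Let $G=Y_1X_1Y_1^{-1}$, and define:
$$
C_{n,m}=G\,Y_1^{S_{m/n}(1)}\,G\,Y_1^{S_{m/n}(2)}\cdots G\,Y_1^{S_{m/n}(n)}.
$$

\begin{lemma}[cf. \cite{GL}]
\label{lem:word}
For coprime $n\geq1$ and $m$, there is a product $\gamma$ of the automorphisms $\tau_+,\tau_-^{\pm1}$ whose matrix has second column $(n,m)$, and such that $\gamma(Y_1)=C_{n,m}$.
\end{lemma}

\begin{proof}
In terms of $G$ and $Y_1$, the automorphisms are:
$$
\tau_+:(G,Y_1)\mapsto(G,GY_1),\qquad\qquad\tau_-:(G,Y_1)\mapsto(GY_1,Y_1).
$$
Thus $\tau_+(Y_1)=C_{1,1}$, and $\tau_-^{\pm1}(C_{n,m})=C_{n,m\pm n}$ because $S_{(m\pm n)/n}(i)=S_{m/n}(i)\pm1$.

For $m>0$, the word $C_{n,m}$ has $n$ letters $G$ and $m$ letters $Y_1$, and the $j$-th letter $Y_1$ is preceded by $\lceil jn/m\rceil$ letters $G$. The map $\tau_+$ inserts a $G$ before each $Y_1$, which changes this number to $\lceil jn/m\rceil+j=\lceil j(n+m)/m\rceil$. Hence $\tau_+(C_{n,m})=C_{n+m,m}$.

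In each case, the pair $(n,m)$ is transformed by the matrix of the automorphism. By Euclid's algorithm, these moves lead from $(1,1)$ to every coprime pair with $n\geq1$.
\end{proof}

\subsection{The operator $D$}

From now on, we use the variables $y_i=x_i^{-1}$. Then $\e$ is the evaluation at $y_i=t^{1-i}$, and $\pi^{-1}$ sends $f(y_1,\ldots,y_N)$ to $f(y_2,\ldots,y_N,qy_1)$. Define:
$$
R_i=t^{-1/2}T_i=1+\frac{y_{i+1}-y_i/t}{y_{i+1}-y_i}(s_i-1),\qquad\qquad D=\pi^{-1}R_{N-1}\cdots R_1.
$$

\begin{proposition}
\label{prop:D}
With $d_i=S_{m/n}(i)$, we have:
$$
\CP^N_{n,m}=\frac{u^mt^{1-m-n}}{t-1}\cdot(qu)^n(1-u^{-1})\cdot\e\left(y_1^{d_n}\,D\,y_1^{d_{n-1}}\cdots D\,y_1^{d_1}\right).
$$
\end{proposition}

\begin{proof}
Take $\gamma$ as in Lemma \ref{lem:word}. It fixes the $T_i$, so by Lemma \ref{lem:dual} we may drop the idempotents from the definition, and $\{\gamma(Y_{i+1})\}=t^{-1}\{\gamma(Y_i)\}$. Therefore:
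$$
\CP^N_{n,m}=\frac{1-u^{-1}}{1-t^{-1}}\{C_{n,m}\}=\frac{1-u^{-1}}{1-t^{-1}}\left\{\phi(Y_1)^{d_n}\phi(G)\cdots\phi(Y_1)^{d_1}\phi(G)\right\}.
$$
Here $\phi(Y_1)$ acts as $t^{N-1}y_1$. Since $T_i^{-1}X_i^{-1}=X_{i+1}^{-1}T_i$ and $\pi^{-1}X_N^{-1}=qX_1^{-1}\pi^{-1}$, the element $\phi(G)=t^{N-1}X_1Y_1^{-1}X_1^{-1}$ acts as:
$$
t^{\frac{N-1}2}X_1\pi^{-1}T_{N-1}^{-1}\cdots T_1^{-1}X_1^{-1}=qt^{\frac{N-1}2}\pi^{-1}T_{N-1}\cdots T_1=qt^{N-1}D.
$$
As $d_1+\ldots+d_n=m$, these scalars multiply to $q^n(u/t)^{m+n}$. The rightmost $D$ may be omitted because $D\cdot1=1$.
\end{proof}

\section{Difference operators and Young diagrams}
\label{sec:young}

\subsection{Partial fractions}

Let $W$ be the ring of Laurent polynomials in $y_1,\ldots,y_N$ which are symmetric in $y_2,\ldots,y_N$. For $f\in W$, let $f_j$ be obtained from $f$ by exchanging $y_1$ and $y_j$. Put:
$$
F(z)=\prod_{k=1}^N\frac{z-y_k/t}{z-y_k}.
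$$

\begin{lemma}[cf. \cite{NS}]
\label{lem:lax}
The operator $D$ preserves $W$, and for all $f\in W$ we have:
\begin{equation}
\label{eqn:lax}
R_{N-1}\cdots R_1f=\sum_{j=1}^N\frac{\res_{z=y_j}F(z)}{y_j-y_N/t}\,f_j.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eqn:lax} are linear over the ring of symmetric Laurent polynomials. Over this ring, $W$ is spanned by $1,y_1,y_1^2,\ldots$, as one sees by expanding $\prod_{k\geq2}(1+zy_k)=(1+zy_1)^{-1}\prod_{k\geq1}(1+zy_k)$ in $z$. So it is enough to treat the generating function $f=1/(z-y_1)$.

The operator $R_i$ commutes with functions symmetric in $y_i,y_{i+1}$, and it satisfies $R_i1=1$ and $R_iy_{i+1}=y_i/t$. Hence:
$$
R_i\,\frac1{z-y_i}=\frac{R_i(z-y_{i+1})}{(z-y_i)(z-y_{i+1})}=\frac{z-y_i/t}{z-y_i}\cdot\frac1{z-y_{i+1}}.
$$
The left hand side of \eqref{eqn:lax} is therefore $F(z)/(z-y_N/t)$, and the right hand side is its partial fraction expansion. Finally, \eqref{eqn:lax} is symmetric in $y_1,\ldots,y_{N-1}$, so $\pi^{-1}$ takes it into $W$.
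\end{proof}

\subsection{Adding a box}

For a Young diagram $\la$, let $y_k(\la)=q^{\la_k}t^{1-k}$. This is the weight of $(k,\la_k+1)$, the first box of row $k$ outside $\la$. We call a box $\sq\notin\la$ \emph{addable} if $\la+\sq$ is a Young diagram. Define:
$$
\omega(x)=\frac{(x-1)(x-q/t)}{(x-q)(x-1/t)},\qquad\qquad
\Omega_\la(z)=\frac1{z-1}\prod_{b\in\la}\omega\left(\frac z{\chi(b)}\right),
$$
and let $\rho(\la,\sq)$ be the residue of $\Omega_\la(z)$ at $z=\chi(\sq)$. The product in $\Omega_\la$ telescopes along rows and along columns, because:
\begin{equation}
\label{eqn:tel}
\omega\left(\frac zw\right)=\frac{A(qw)}{A(w)}=\frac{B(w/t)}{B(w)},\qquad\text{where}\quad A(w)=\frac{z-w/t}{z-w},\quad B(w)=\frac{z-qw}{z-w}.
\end{equation}
In particular, row $k$ contributes $A(y_k(\la))/A(t^{1-k})$. So for all $p\geq0$:
\begin{equation}
\label{eqn:rows}
\frac1{z-1}\prod_{b\in\la\text{ in rows }1,\ldots,p}\omega\left(\frac z{\chi(b)}\right)=\frac1{z-t^{-p}}\prod_{k=1}^pA(y_k(\la)).
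\end{equation}

Suppose that $\la+\sq$ is a Young diagram with at most $N$ rows, and that $\sq$ lies in row $r$. For $f\in W$, we write $f(\la,\sq)$ for the value of $f$ when $y_1=\chi(\sq)=y_r(\la)$ and the other variables are the $y_k(\la)$ with $k\neq r$, $k\leq N$. For example, $\e(f)=f(\emptyset,(1,1))$.

\begin{proposition}
\label{prop:step}
Let $\mu=\la+\sq$ have at most $N$ rows. For all $f\in W$, we have:
$$
(Df)(\la,\sq)=\sum_{\sq'}\frac{\chi(\sq')-u^{-1}}{\chi(\sq')-q\chi(\sq)/t}\;\rho(\mu,\sq')\,f(\mu,\sq'),
$$
where $\sq'$ goes over the addable boxes of $\mu$ in the first $N$ rows.
\end{proposition}

\begin{proof}
Let $\sq=(r,c)$. The left hand side is the value of \eqref{eqn:lax} at a permutation of the point $(y_1(\mu),\ldots,y_N(\mu))$ whose last coordinate is $q\chi(\sq)$. No denominator vanishes there. Indeed, the $y_k(\mu)$ are distinct, and none of them equals the weight $q\chi(\sq)/t$ of the box $(r+1,c+1)$, since $\mu_{r+1}<c$.

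If the box $(k,\mu_k+1)$ is not addable, then $y_k(\mu)=y_{k-1}(\mu)/t$, so the residue of $F$ at $y_k(\mu)$ is zero. The other terms are as stated, because $F(z)$ specializes to $(z-u^{-1})\Omega_\mu(z)$ by \eqref{eqn:rows} with $p=N$.
\end{proof}

\subsection{Arms and legs}

Iterating Proposition \ref{prop:step} already gives a sum over tableaux. The next lemma puts its terms in the form \eqref{eqn:sum}.

\begin{lemma}
\label{lem:hook}
Let $\mu=\la+\sq$ be a Young diagram and $\chi=\chi(\sq)$. Then:
$$
-q\,\rho(\la,\sq)=\tga\,(q\chi-t)\,\frac{\tg_\la}{\tg_\mu}\,\prod_{b\in\la}\omega\left(\frac{\chi(b)}\chi\right)^{-1}.
$$
\end{lemma}

Each factor $\omega$ here is finite and nonzero, since no box of $\la$ has weight $\chi$, $q\chi$, $\chi/t$ or $q\chi/t$.

\begin{proof}
Let $\sq=(r,c)$. We apply \eqref{eqn:rows} to the first $r-1$ rows of $\la$. The remaining boxes lie in the columns $k<c$. By \eqref{eqn:tel}, those in column $k$ contribute $B(q^{k-1}t^{-\la'_k})/B(q^{k-1}t^{1-r})$, and these denominators multiply to $(z-\chi)/(z-t^{1-r})$. Hence:
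$$
E(z):=(z-\chi)\,\Omega_\la(z)=\prod_{k<r}A\left(q^{\la_k}t^{1-k}\right)\prod_{k<c}B\left(q^{k-1}t^{-\la'_k}\right).
$$
The factors correspond to the boxes $(k,c)$ and $(r,k)$ of $\la$, which are exactly the boxes whose leg or arm grows when $\sq$ is added. If such a box has arm $a$ and leg $l$ in $\la$, put $\xi=q^{a+1}t^{l+1}$. Its factor in $\tg_\la$ is $h(\xi)=(1-\xi/q)(1-t/\xi)$.

The box $(k,c)$ has factor $h(t\xi)$ in $\tg_\mu$ and factor $A(\xi\chi)$ in $E$. The box $(r,k)$ has factor $h(q\xi)$ in $\tg_\mu$ and factor $B(\chi/\xi)$ in $E$. Their respective contributions to $E(\chi)E(q\chi/t)$ are:
$$
\frac{1-\xi/t}{1-\xi}\cdot\frac{1-\xi/q}{1-t\xi/q}=t^{-1}\frac{h(\xi)}{h(t\xi)},\qquad\qquad
\frac{1-q/\xi}{1-1/\xi}\cdot\frac{1-t/\xi}{1-t/(q\xi)}=q\,\frac{h(\xi)}{h(q\xi)}.
$$
The monomials in front multiply to $t^{1-r}q^{c-1}=\chi$, and $\sq$ itself has factor $(1-t)(1-q^{-1})$ in $\tg_\mu$. Therefore:
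$$
E(\chi)\,E(q\chi/t)=\chi\,(1-t)(1-q^{-1})\,\frac{\tg_\la}{\tg_\mu}.
$$
On the other hand, the definition of $E$ and the symmetry $\omega(q/(tx))=\omega(x)$ give:
$$
E(\chi)=\rho(\la,\sq),\qquad\qquad E(q\chi/t)=\frac{\chi\,(q-t)}{q\chi-t}\prod_{b\in\la}\omega\left(\frac{\chi(b)}\chi\right).
$$
The lemma follows by comparing the last two displays.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sub:proof}

We start from $\e(f)=f(\emptyset,(1,1))$ and apply Proposition \ref{prop:step} to the $n-1$ operators $D$ in Proposition \ref{prop:D}, from left to right. The result is a sum over all ways to add boxes $\sq_n=(1,1),\sq_{n-1},\ldots,\sq_1$ to the empty diagram, within the first $N$ rows. In other words, it is a sum over SYT with at most $N$ rows. Writing $\rho_i=\rho(\sq_n+\ldots+\sq_{i+1},\sq_i)$, we get:
$$
\e\left(y_1^{d_n}\,D\,y_1^{d_{n-1}}\cdots D\,y_1^{d_1}\right)=\sum^{\text{SYT}}_{\leq N\text{ rows}}\ \prod_{i=1}^n\chi_i^{d_i}\prod_{i=1}^{n-1}\frac{(\chi_i-u^{-1})\,\rho_i}{\chi_i-q\chi_{i+1}/t}.
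$$
Since $\chi_n=\rho_n=1$, the factor $1-u^{-1}$ in Proposition \ref{prop:D} equals $(\chi_n-u^{-1})\rho_n$. Using $qu(\chi_i-u^{-1})=-q(1-u\chi_i)$, we obtain:
\begin{equation}
\label{eqn:paths}
\CP^N_{n,m}=\frac{u^mt^{1-m-n}}{t-1}\sum^{\text{SYT}}_{\leq N\text{ rows}}\frac{\prod_{i=1}^n\chi_i^{d_i-1}(1-u\chi_i)(-q\rho_i)}{\prod_{i=1}^{n-1}\left(1-\frac{q\chi_{i+1}}{t\chi_i}\right)}.
\end{equation}
The summand makes sense for every SYT, since boxes with consecutive labels never lie on the same diagonal. A tableau with more than $N$ rows has a box of weight $t^{-N}=u^{-1}$, so its summand is zero. We may therefore sum over all SYT of size $n$.

For a tableau of shape $\mu$, we multiply the identities of Lemma \ref{lem:hook} over its $n$ boxes:
$$
\prod_{i=1}^n(-q\rho_i)=\frac{\tga^n}{\tg_\mu}\prod_{i=1}^n(q\chi_i-t)\prod_{i<j}\frac{(\chi_j-q\chi_i)(t\chi_j-\chi_i)}{(\chi_j-\chi_i)(t\chi_j-q\chi_i)}.
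$$
As $d_i-1=S_{(m-n)/n}(i)$, the sum in \eqref{eqn:paths} equals $\Sigma_{n,m-n}$. \qed

\section{Examples and consequences}
\label{sec:ex}

\subsection{The $n=2$ case}
\label{sub:two}

There are two tableaux of size $2$, with $\chi_1=q$ and $\chi_1=t^{-1}$. Substituting them into \eqref{eqn:sum} gives:
$$
\Sigma_{2,2k+1}=q^2(1-u)\cdot\frac{q^{k+1}(1-uq)-t^{-k-1}(1-ut^{-1})}{q-t^{-1}}.
$$
In particular, $\Sigma_{2,-1}=-q^2u(1-u)$ and $\Sigma_{2,1}=q^2(1-u)(1-uq-ut^{-1})$. By Theorem \ref{thm:main}, the unknot and the trefoil have invariants:
$$
\CP^N_{2,1}=\frac{q^2u^2}{t^2}\cdot\frac{1-u}{1-t},\qquad\qquad
\CP^N_{2,3}=\frac{q^2u^3}{t^4}\cdot\frac{1-u}{1-t}\cdot\left(uq+ut^{-1}-1\right).
$$
Thus $\Sigma_{2,1}/\CP^N_{2,1}$ is not a monomial in $u$, and the shift in Remark \ref{rem:shift} cannot be absorbed in the normalization.

\subsection{Stabilization and other exponents}

The right hand side of \eqref{eqn:main} is a Laurent polynomial in $u$ whose coefficients do not depend on $N$. So the existence of the uncolored superpolynomial, conjectured in \cite{Ch} and established in \cite{GN}, follows from our proof and is not used in it.

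The particular values $d_i=S_{m/n}(i)$ entered only through Lemma \ref{lem:word}. For arbitrary integers $d_1,\ldots,d_n$ with sum $m$, the same proof shows that the right hand side of \eqref{eqn:paths} equals:
$$
\frac{1-u^{-1}}{1-t^{-1}}\left\{G\,Y_1^{d_1}\cdots G\,Y_1^{d_n}\right\}.
$$
These words include the ones attached in \cite{GL} to primitive monotone curves.

\begin{thebibliography}{99}

\bibitem{AS} M. Aganagic, S. Shakirov. Knot homology and refined Chern-Simons index. Comm. Math. Phys. 333 (2015), 187--228.

\bibitem{BGLX} F. Bergeron, A. Garsia, E. Leven, G. Xin. Compositional $(km,kn)$-shuffle conjectures. arXiv:1404.4616.

\bibitem{BLRS} J. Berstel, A. Lauve, C. Reutenauer, F. Saliola. Combinatorics on words: Christoffel words and repetitions in words. CRM Monograph Series 27, Amer. Math. Soc., 2009.

\bibitem{CGM} E. Carlsson, E. Gorsky, A. Mellit. The $\mathbb{A}_{q,t}$ algebra and parabolic flag Hilbert schemes. arXiv:1710.01407.

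\bibitem{Cha} O. Chalykh. Quantum Lax pairs via Dunkl and Cherednik operators. arXiv:1804.01766.

\bibitem{ChEval} I. Cherednik. Macdonald's evaluation conjectures and difference Fourier transform. Invent. Math. 122 (1995), 119--145.

\bibitem{ChBook} I. Cherednik. Double affine Hecke algebras. London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem{Ch} I. Cherednik. Jones polynomials of torus knots via DAHA. Int. Math. Res. Not. (2013). arXiv:1111.6195.

\bibitem{ChInst} I. Cherednik. Instanton slices and their superpolynomials. arXiv:2607.25666.

\bibitem{DIIP} M. D'Adderio, G. Interdonato, A. Iraci, R. Pagaria. Leaving the Hall: explicit formulas for Negu\cb{t} operators. arXiv:2608.14836.

\bibitem{FT} B. Feigin, A. Tsymbaliuk. Heisenberg action in the equivariant $K$-theory of Hilbert schemes via shuffle algebra. arXiv:0904.1679.

\bibitem{GL} P. Galashin, T. Lam. Monotone links in DAHA and EHA. arXiv:2307.16794.

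\bibitem{GHXZ} A. Garsia, J. Haglund, G. Xin, M. Zabrocki. Some new applications of the Stanley-Macdonald Pieri rules. arXiv:1407.7916.

\bibitem{GN} E. Gorsky, A. Negu\cb{t}. Refined knot invariants and Hilbert schemes. J. Math. Pures Appl. 104 (2015), 403--435. arXiv:1304.3328.

\bibitem{Mac} I. G. Macdonald. Symmetric functions and Hall polynomials. Second edition, Oxford University Press, 1995.

\bibitem{Mel} A. Mellit. Toric braids and $(m,n)$-parking functions. Duke Math. J. 170 (2021).

\bibitem{NS} M. Nazarov, E. Sklyanin. Cherednik operators and Ruijsenaars-Schneider model at infinity. arXiv:1703.02794.

\bibitem{Neg} A. Negu\cb{t}. Moduli of flags of sheaves and their $K$-theory. Algebr. Geom. 2 (2015), 19--43.

\bibitem{SV1} O. Schiffmann, E. Vasserot. The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials. Compos. Math. 147 (2011), 188--234. arXiv:0802.4001.

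\bibitem{SV2} O. Schiffmann, E. Vasserot. The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$. Duke Math. J. 162 (2013), 279--366.

\end{thebibliography}

\end{document}
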